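\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Mct}{\mathcal M^{\mathrm{ct}}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\bQ}{\mathbb Q}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[The divisor of type $(6;-2)$ in genus $3$]
{On the class of the divisor of genus $3$ curves with a differential of type $(6;-2)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Castorena and Gendron for the class of the divisor
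$\Mb_3(6;-2)$. The coefficient of $\lambda$ comes from the top Chern class of a vector bundle of
rank three, with no correction term. The boundary coefficients come from the residue theorem and
from the degree of a map to a fixed abelian threefold. The proof needs no compactification of
strata, no enumeration of differentials of the second kind and no formula for the double
ramification cycle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $3$. A \emph{differential of type $(6;-2)$}
on $X$ is a meromorphic $1$-form with divisor $6z-2w$, where $z\neq w$. Up to a scalar it is
determined by $z$ and $w$, so these differentials are parametrised by the reduced substack
\[
 \cH=\{(X,z,w): 6z-2w\sim K_X\}\subset\M_{3,2}\,.
\]
Let $\pi\colon\Mb_{3,2}\to\Mb_3$ be the forgetful map. The divisor $\Mb_3(6;-2)$ is the cycle
$\pi_*[\overline{\cH}]$. It is the closure of the image of $\cH$, each component being counted as
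many times as its general curve has pairs $(z,w)$. This is the convention used in \cite{CG}, where
the hyperelliptic divisor is counted $8\cdot7$ times. The aim of this article is to give a simple
proof of the main result of \cite{CG}.

\begin{theorem}[Castorena--Gendron]\label{thm:main}
In the rational Picard group of the stack $\Mb_3$ we have
\[
 \left[\Mb_3(6;-2)\right]=17108\lambda-1792\delta_0-4396\delta_1\,.
\]
\end{theorem}

The original proof applies the Porteous formula and removes an extra contribution of the diagonal
$z=w$. It then intersects the divisor with two test curves. This requires several counts of
differentials without residues in genus $1$ and $2$, which are made in the space of multi-scale
differentials. The class can also be extracted from general results: the recursion of Sauvaget
\cite{Sau}, or the formula proposed in the appendix of \cite{FP} and proved in \cite{HS,BHPSS}. The
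latter was used for a computer check in \cite{CG}. Over curves of compact type it rests on the
formula for the double ramification cycle of \cite{Hain,GZ}.

\smallskip
We keep the two test curves of \cite{CG} and replace both main computations. In
Section~\ref{sec:lambda} we observe that $(X,z,w)$ lies in $\cH$ exactly when $w$ is a critical point
of every function in $H^0(X,\cO(6z))$. These three equations extend across the diagonal and have no
solution on it, so there is nothing to remove. In Section~\ref{sec:boundary} we count the solutions of
$6z-2w\sim K$ along a test curve on which the Jacobian is constant. The unwanted solutions on the
diagonal are the same as for the equation $5z-w\sim K$, which on a smooth curve has no others. Hence
they cancel in the difference of the two counts.

\smallskip
Several ingredients have appeared before. The emptiness of strata with a single simple pole is
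exploited in the appendix of \cite{FP}, in order to determine the classes of holomorphic strata.
Degrees of maps to a Jacobian are a standard tool for test curves, see \cite{Mul}. The multiplicities
$5$ and $1$ of Section~\ref{sec:local} are special cases of the theorem of Holmes and Schmitt
\cite{HS}, whose proof also relies on the non-vanishing of a residue. The multiplicity $5$ and
Lemma~\ref{lem:tail}(3) are in \cite{CG} as well. We prove all of these directly. From the literature
we use only the classical facts recalled in Section~\ref{sec:known} and standard intersection theory.

\section{Background}

In the whole article $(a,b)$ is either $(6,2)$ or $(5,1)$, so that $a=b+4$. For a family of curves
$f$ we write $\omega$ for the relative dualizing sheaf. Chow groups have rational coefficients, and
local arguments on a stack are made in an analytic chart.

\subsection{Classical facts}\label{sec:known}

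The classes $\lambda,\delta_0,\delta_1$ form a basis of $\Pic(\Mb_3)\otimes\bQ$. On $\M_3$ the class
$\lambda$ is non-zero and $\kappa_1=12\lambda$. The class $\delta_1$ is that of the boundary divisor
$\Delta_1$, which contains the curves $C\cup_pE$ obtained by identifying the marked points of
$(C,p)\in\M_{2,1}$ and $(E,o)\in\Mb_{1,1}$. We use two complete families of such curves. In the family
$A$, the pair $(C,p)$ is fixed and general, and $E$ moves in a general pencil of plane cubics with base
point $o$. In the family $T$, the smooth curves $C$ and $(E,o)$ are fixed and $p$ moves on $C$. The
degrees of $(\lambda,\delta_0,\delta_1)$ are
\begin{equation}\label{eq:test}
 (1,12,-1)\ \text{ on } A\,,\qquad (0,0,-2)\ \text{ on } T\,.
\end{equation}
We refer to \cite[Chapters 2 and 3]{HM} for all this.

For a family of stable curves, or of integral curves, of arithmetic genus $3$, the line bundles of
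degree zero on every component are parametrised by the \emph{Jacobian}. This is a smooth separated group
scheme of relative dimension $3$, with tangent spaces $H^1(X,\cO_X)$ at the origin. Such a line bundle on
the family gives a section of the Jacobian. The zero scheme of this section is the largest closed
subscheme over which the bundle is trivial locally on the base, see \cite[Chapters 8 and 9]{BLR}.

\subsection{Two lemmas on Abel--Jacobi maps}

The first lemma is well known, see for instance \cite[Section 2.6]{Mul}.

\begin{lem}\label{lem:degree}
Let $C$ be a smooth curve of genus $g\geq2$ and let $m,n$ be non-zero integers with $m\neq\pm n$. The
map $C^2\to\Pic^{m+n}(C)$, $(x,y)\mapsto mx+ny$, is finite. If $g=2$, it is flat of degree $2m^2n^2$.
\end{lem}

\begin{proof}
On an irreducible curve contracted by the map we have $m\,x^*\alpha+n\,y^*\alpha=0$ for every
holomorphic form $\alpha$. Hence $x$ and $y$ are both non-constant and have the same image under the
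canonical map. So $y$ is either $x$ or its hyperelliptic conjugate. Then $y^*\alpha=\pm x^*\alpha$, which
contradicts $m\neq\pm n$. If $g=2$, we have a finite map of smooth surfaces, which is therefore flat. The
pull-back of an invariant volume form is $m^2n^2$ times its pull-back by the map $(x,y)\mapsto x+y$, and
the latter has degree $2$.
\end{proof}

The first part of the second lemma is a case of the smoothness of strata, see \cite{Pol,Sch}.

\begin{lem}\label{lem:transverse}
\begin{enumerate}
\item The zero scheme in $\M_{3,2}$ of the section of the Jacobian given by $\omega(bw-az)$ is smooth of
dimension $5$ if $b=2$, and is empty if $b=1$.
\item The locus of $(C,p,z,w)\in\M_{2,3}$ which carry a differential with divisor $az-bw-2p$ and with zero
residue at $p$ has dimension at most $3$.
\end{enumerate}
\end{lem}

\begin{proof}
If $b=1$, both loci are empty by the residue theorem. In (2), let $X$ be the curve of arithmetic genus $3$
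obtained by pinching $p$ to an ordinary cusp. The local generators of $\omega_X$ at the cusp are the forms
with a double pole and no residue at $p$. So in both cases the locus is the zero locus of the section given
by $\omega_X(bw-az)$. Since $\dim\M_{3,2}=8$ and $\dim\M_{2,3}=6$, it suffices to show that at each zero the
derivative of this section maps onto $H^1(X,\cO_X)$.

Let $\eta$ trivialise $\omega_X(bw-az)$. Take a general point $q\in X$ and a coordinate $u$ centred at $q$
with $\eta=du$. Deform $X$ to first order by regluing a disc around $q$ via $u\mapsto u+\varepsilon/u$. This
multiplies $du$ by $1-\varepsilon u^{-2}$, so the image of the derivative contains the class of the cocycle
$u^{-2}$. Its Serre pairing with a form $h\eta\in H^0(X,\omega_X)$ is $\frac{dh}{du}(q)$. Hence, if $h\eta$
annihilates the image, the function $h$ is constant. As $\eta$ has a pole at $w$, this forces $h=0$.
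\end{proof}

\section{The class in the Picard group of $\M_3$}\label{sec:lambda}

In this section we compute the coefficient of $\lambda$. Let $\rho\colon\cX\to\M_3$ be the universal curve,
$K=c_1(\omega_\rho)$, and $\mathbb E$ the Hodge bundle. The fibre product $\cX^2=\pi^{-1}(\M_3)$ parametrises
the triples $(X,z,w)$ in which $z=w$ is allowed. Let $\Delta\subset\cX^2$ be the diagonal and let
$\pr\colon\cX^2\to\cX$ be the map which forgets $w$. We set
\[
 V=\pr_*\cO(6\Delta)/\cO_{\cX}\qquad\text{and}\qquad N=\omega_{\pr}(7\Delta)\,.
\]
Since divisors of degree $6$ are non-special, $V$ is a vector bundle of rank $3$ on $\cX$, with fibres
$H^0(X,\cO(6z))/\mathbb C$. Differentiation along the fibres of $\pr$ kills the constants and raises the order
of a pole by one. So it defines a homomorphism of vector bundles on $\cX^2$,
\[
 s\colon\pr^*V\to N\,,\qquad\varphi\mapsto d\varphi(w)\,.
\]

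\begin{lem}\label{lem:section}
The zero scheme of $s$ in $\cX^2$ is $\cH$, with its reduced structure.
\end{lem}

\begin{proof}
For every $(X,z)$ we have $h^0(6z)=4$ and $h^0(5z)=3$. Thus some $\varphi$ has a pole of order exactly $6$ at
$z$, and $d\varphi$ has a pole of order exactly $7$. This says that $s$ has no zero on $\Delta$.

Let $f$ be the universal curve over $\cX^2\setminus\Delta=\M_{3,2}$. In the exact sequence
\[
 f_*\cO(6z)\longrightarrow f_*\cO_{2w}\longrightarrow R^1f_*\cO(6z-2w)\longrightarrow0
\]
the first map is $\varphi\mapsto(\varphi(w),d\varphi(w))$. Dividing by the constants, we see that
$R^1f_*\cO(6z-2w)$ is the cokernel of $s$. So the zeros of $s$ are the points where $h^1(6z-2w)\neq0$, which are
the points of $\cH$. Moreover this sheaf becomes invertible on the zero scheme $S$ of $s$. By relative duality,
$\omega(2w-6z)$ has, locally over $S$, a section which is non-zero on every fibre. As the degree is zero, this
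section is a trivialisation. Hence $S$ is a subscheme of the smooth scheme of Lemma~\ref{lem:transverse}(1). The
two have the same support, so they are equal.
\end{proof}

In particular $\cH$ is closed in $\cX^2$. By Lemma~\ref{lem:degree} it is then finite over $\M_3$, so each of its
components maps onto a divisor.

\begin{prop}\label{prop:lambda}
In $\Pic(\M_3)\otimes\bQ$ we have $\pi_*[\cH]=17108\lambda$.
\end{prop}

\begin{proof}
Write $\ell=c_1(N)$ and $v_i=c_i(V^\vee)$. Since $\cH$ has codimension $3$, Lemma~\ref{lem:section} gives
\[
 [\cH]=c_3(\pr^*V^\vee\otimes N)=\ell^3+v_1\ell^2+v_2\ell+v_3\,.
\]
Taking principal parts at $z$ gives the exact sequence
$0\to V\to\pr_*(\cO(6\Delta)/\cO)\to\rho^*\mathbb E^\vee\to0$. Its middle term is filtered by the order of the
pole, with quotients $\omega_\rho^{-1},\dots,\omega_\rho^{-6}$. Hence
$c(V^\vee)=\prod_{j=1}^6(1+jK)/c(\mathbb E)$, that is,
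\[
 v_1=21K-\lambda\,,\qquad v_2=175K^2-21K\lambda+\lambda^2-c_2(\mathbb E)\,.
\]
The classes $\ell$ and $c_1(\omega_{\pr})$ differ by $7\Delta$, and they restrict to $-6K$ and $K$ on $\Delta$.
Therefore $\ell^k=c_1(\omega_{\pr})^k+(1-(-6)^k)K^{k-1}\Delta$, and
\[
 \pr_*\ell=11\,,\qquad\pr_*\ell^2=\kappa_1-35K\,,\qquad\pr_*\ell^3=\kappa_2+217K^2\,.
\]
Using $\rho_*1=0$, $\rho_*K=4$ and $\rho_*K^2=\kappa_1=12\lambda$, we obtain
\begin{align*}
 \pi_*[\cH]&=217\kappa_1+(84\kappa_1-735\kappa_1+140\lambda)+11(175\kappa_1-84\lambda)\\
 &=1491\kappa_1-784\lambda=17108\lambda\,.\qedhere
\end{align*}
\end{proof}

\section{The class in the Picard group of $\Mb_3$}\label{sec:boundary}

In this section we finish the proof of Theorem~\ref{thm:main}. We describe the degenerate solutions of
$az-bw\sim K$ in Section~\ref{sec:local}, and we use the two test curves in Section~\ref{sec:curves}.

\subsection{The degenerate solutions}\label{sec:local}

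A nodal curve is \emph{treelike} if every node joining two different components is separating. Let
$\mathcal U\subset\Mb_{3,2}$ be the open substack of treelike curves. Above a boundary divisor of reducible
curves, the universal curve is the union of two Cartier divisors. As usual, we twist $\omega(bw-az)$ by multiples
of these divisors so that the degree on each side of each separating node is zero. Over $\mathcal U$ the resulting
line bundle $L_b$ has degree zero on every component. It defines a section $\sigma_b$ of the Jacobian, and we denote
its zero scheme by $Z_b\subset\mathcal U$.

Over $\cX^2$, the section $\sigma_b$ is simply the class of $K_X(bw-az)$. At a point of $\mathcal U$ above
$C\cup_pE$, with $C$ smooth of genus $2$, we have
\begin{equation}\label{eq:LC}
 L_b|_C=K_C(2p+bw_C-az_C)\,,
\end{equation}
where $z_C,w_C$ are the images of $z,w$ when all the other components are collapsed onto $C$. If $E$ is smooth,
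then in the same way
\begin{equation}\label{eq:LE}
 L_b|_E=\cO_E(4o+bw_E-az_E)\,.
\end{equation}

We begin with the diagonal. The scheme $Z_\Delta=Z_b\cap\Delta$ is the zero scheme of the section $K_X(-4z)$, so
\emph{it does not depend on $b$}. Its dimension is at most $5$, because it consists of Weierstrass points and a
general plane quartic has no hyperflex.

\begin{lem}\label{lem:diagonal}
In a neighbourhood of $\Delta$ in $\cX^2$, the scheme $Z_b$ has pure dimension $5$ and its cycle is $5[Z_\Delta]$.
\end{lem}

\begin{proof}
Let $f$ be the family of smooth curves over $\cX^2$, with its two sections $z,w$. Let $P$ be the bundle of lines in
the vector bundle $f_*\omega(bw)$, which has rank $a-2$. Then $P$ is smooth of dimension $a+5$. A fibrewise non-zero
section of $\omega(bw-az)$ is a trivialisation, and is unique up to a unit of the base. So $Z_b\cap\cX^2$ is
isomorphic to the subscheme of $P$ where the tautological section $\eta$ of $\omega(bw)$ vanishes along $az$.

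We work near a point of this subscheme lying above $\Delta$. Choose a coordinate $u$ on the fibres with $u(z)=0$, and
put $t=u(w)$, so that $\Delta=\{t=0\}$. Write
\[
 \eta=\frac{h_0+h_1u+h_2u^2+\cdots}{(u-t)^b}\,du\,,
\]
where the $h_i$ are functions on $P$. Then $Z_b=\{h_0=\dots=h_{a-1}=0\}$, and $h_a$ is a unit because $\omega(bw)$ has
degree $a$. The only possible pole of $\eta$ is $w$, so its residue vanishes identically on $P$:
\[
 \sum_{i\geq b-1}\binom{i}{b-1}h_i\,t^{\,i-b+1}=0\,.
\]
Let $Q\subset P$ be defined by the $a-1$ equations $h_i=0$ with $i<a$ and $i\neq b-1$. On $Q$, the identity says that
$h_{b-1}$ is a unit times $t^{a-b+1}=t^5$. Hence
\[
 Z_b=Q\cap\{t^5=0\}\qquad\text{and}\qquad Z_\Delta=Q\cap\{t=0\}\,.
\]
Since $\dim Z_\Delta\leq5$, the scheme $Q$ is a complete intersection of dimension $6$ on which $t$ is not a zero
divisor. The lemma follows.
\end{proof}

We now turn to the curves with an elliptic tail.

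\begin{lem}\label{lem:tail}
Let $(C,p)\in\M_{2,1}$ be general. For every $(E,o)\in\Mb_{1,1}$, the curve $X=C\cup_pE$ has the following properties.
\begin{enumerate}
\item The fibre of $Z_b$ above $X$ is finite of length $2a^2b^2$.
\item Near this fibre, $Z_b$ is a subscheme of $\pi^{-1}(\Delta_1)$.
\item The curve $X$ does not belong to $\pi(\overline{\cH})$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the solutions $(z,w)\in C^2$ of
\begin{equation}\label{eq:genus2}
 az-bw-2p\sim K_C\,.
\end{equation}
If $z=w$, $z=p$ or $w=p$, the left side becomes $4z-2p$, $(b+2)p-bw$ or $az-(b+2)p$. By Lemma~\ref{lem:degree} this
can occur for only finitely many $p\in C$. So the points $z,w,p$ are distinct. Moreover, the differential with divisor
$az-bw-2p$ has a non-zero residue at $p$, by Lemma~\ref{lem:transverse}(2) and because $\dim\M_{2,1}=4$.

\smallskip
(1) By \eqref{eq:LC}, at a point of the fibre the pair $(z_C,w_C)$ solves \eqref{eq:genus2}. So the pointed curve is $X$
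itself, with $z$ and $w$ distinct points of $C\setminus\{p\}$. On the family of all such pointed curves, $L_b|_E$ is the
trivial bundle $\omega_E$. Hence the fibre is the scheme of solutions of \eqref{eq:genus2}, and its length is given by
Lemma~\ref{lem:degree}.

\smallskip
(2) Let $B$ be a small chart of $\Mb_{3,2}$ around a point of the fibre, and let $f$ be the universal curve over $B$. Near
the node $p$ it has the equation $xy=\tau$, where $x$ is a coordinate on $C$ and $\tau$ is an equation of
$\pi^{-1}(\Delta_1)$. Here $L_b=\omega(\mathcal E+bw-az)$, where $\mathcal E$ is the divisor swept out by the elliptic tails.
Let $\gamma$ be the loop $|x|=r$ in the fibres, for a small fixed $r$. Integration over $\gamma$ extracts a Laurent
coefficient, so it makes sense over any subscheme of $B$.

Let $\eta$ trivialise $L_b$ over $Z_b$. Since $\tau$ vanishes on $\mathcal E$, multiplication by $\tau$ maps $L_b$ to
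$\omega(bw)$. As $H^1(\omega(bw))$ vanishes on all fibres, $f_*\omega(bw)$ commutes with base change. So $\tau\eta$ extends to a
section $\xi$ of $\omega(bw)$ over $B$. In a smooth fibre, $\gamma$ bounds a surface of genus one on which $\xi$ is holomorphic.
Thus $\int_\gamma\xi=0$ identically on $B$, and
\[
 \tau\int_\gamma\eta=0\quad\text{in }\cO_{Z_b}\,.
\]
The function $\int_\gamma\eta$ is a unit, since its value at the given point is $2\pi i\Res_p(\eta|_C)\neq0$. Hence $\tau=0$ on
$Z_b$.

\smallskip
(3) Otherwise $X$ is the special fibre of a stable curve over a discrete valuation ring, whose generic fibre is smooth and has
two points $z\neq w$ with $6z-2w\sim K$. Resolve the singularities of the total space. This inserts chains of rational curves at
the nodes of $X$, and $z,w$ extend to sections through smooth points of the special fibre. The bundle $\omega(2w-6z)$ is
associated with a divisor supported on the special fibre, so its restriction to $C$ is a multiple of $p$. Comparing degrees, we
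find that $(z_C,w_C)$ solves \eqref{eq:genus2}. So the two sections meet $C\setminus\{p\}$ in distinct points. The limit in
$\Mb_{3,2}$ is therefore treelike, and it lies in $Z_2$ because $Z_2$ is closed in $\mathcal U$. This contradicts (2).
\end{proof}

Let $\Mct_3$ be the complement of the divisor $\Delta_0$ in $\Mb_3$. Its preimage by $\pi$ is contained in $\mathcal U$. So we
can pull back the class of the zero section of the Jacobian by $\sigma_b$, and push the result forward to a divisor class
\[
 F_b=\pi_*\sigma_b^*[0]\in\Pic(\Mct_3)\otimes\bQ\,.
\]
We write $D=[\Mb_3(6;-2)]$, and we denote by $W$ the class of the closure of the cycle $\pi_*[Z_\Delta]$.

\begin{prop}\label{prop:decomposition}
On $\Mct_3$ we have $F_2=D+5W+288\delta_1$ and $F_1=5W+50\delta_1$. In particular
\[
 D=F_2-F_1-238\delta_1\,.
\]
\end{prop}

\begin{proof}
Removing a closed subset of codimension two does not affect divisor classes. So we may assume that Lemma~\ref{lem:tail} applies
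to all the singular curves. By Lemmas~\ref{lem:transverse}(1), \ref{lem:diagonal} and~\ref{lem:tail}(1), the scheme $Z_b$ then has
the expected codimension $3$, so that $\sigma_b^*[0]=[Z_b]$. The components which meet $\M_{3,2}$ contribute $D$ if $b=2$ and
nothing if $b=1$. Those on the diagonal contribute $5W$. By Lemma~\ref{lem:tail}(1) and (2), the remaining ones form a scheme of
degree $2a^2b^2$ over $\Delta_1$.
\end{proof}

\subsection{The test curves}\label{sec:curves}

We now compute the degree of $D$ on the two families of Section~\ref{sec:known}.

\smallskip
\paragraph{\bf First curve.}
By Lemma~\ref{lem:tail}(3), no curve of the family $A$ lies in the support of $\Mb_3(6;-2)$. Hence $D\cdot A=0$.

\smallskip
\paragraph{\bf Second curve.}
The family $T$ lies in $\Mct_3$, and its Jacobian is the constant abelian threefold $J=\Pic^0(C)\times\Pic^0(E)$.

\begin{prop}\label{prop:T}
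We have $F_b\cdot T=4a^2b^2(b+2)^2$ and $D\cdot T=8792$.
\end{prop}

\begin{proof}
Consider the threefold $Y=T\times_{\Mb_3}\Mb_{3,2}$. Since $\pi$ is flat and proper, $F_b\cdot T$ is the degree of the pull-back
of the class of a point by $\sigma_b\colon Y\to J$. The pairs of distinct smooth points form a dense smooth open subset of each
fibre of $\pi$. So $Y$ is generically reduced and has four components, according to whether each of $z,w$ lies on $C$ or on $E$.
We have to add the degrees of $\sigma_b$ on these components, and the map is given by \eqref{eq:LC} and \eqref{eq:LE}.

If $z,w\in C$, the second coordinate of $\sigma_b$ is constant. If $z,w\in E$, the first coordinate depends only on $p$. In both
cases the degree is zero. On the other two components the map is
\begin{align*}
 (p,z,w)&\mapsto\bigl(K_C+(b+2)p-az\,,\ b(w-o)\bigr)&&\text{for }z\in C,\ w\in E\,,\\
 (p,z,w)&\mapsto\bigl(K_C-(b+2)p+bw\,,\ a(o-z)\bigr)&&\text{for }z\in E,\ w\in C\,.
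\end{align*}
Each is the product of a map as in Lemma~\ref{lem:degree} and a multiplication map of $E$, and each has degree $2a^2b^2(b+2)^2$.
So $F_2\cdot T=9216$ and $F_1\cdot T=900$. By Proposition~\ref{prop:decomposition} and \eqref{eq:test},
\[
 D\cdot T=9216-900+2\cdot238=8792\,.\qedhere
\]
\end{proof}

\paragraph{\bf Conclusion.}
Write $D=\alpha\lambda-\beta_0\delta_0-\beta_1\delta_1$. By \eqref{eq:test}, Proposition~\ref{prop:lambda} and the two test
curves give
\[
 \alpha=17108\,,\qquad\alpha-12\beta_0+\beta_1=0\,,\qquad2\beta_1=8792\,.
\]
Hence $\beta_1=4396$ and $\beta_0=21504/12=1792$. This proves Theorem~\ref{thm:main}.\qed

\smallskip
The class $W$ was never needed, and so it provides an independent check. From $F_1\cdot T=900$ we get $W\cdot T=200$. This agrees
with the class $308\lambda-32\delta_0-76\delta_1$ of the divisor of quartics with a hyperflex \cite{Cuk} and the class
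$9\lambda-\delta_0-3\delta_1$ of the hyperelliptic divisor, counted once for each of the eight Weierstrass points. Indeed
$2(76+8\cdot3)=200$.

\end{document}
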